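\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\title{Smooth deformations in dimension three\\
which destroy del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Notation}[Definition]{Notation}
\newtheorem{Construction}[Definition]{Construction}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Claim}[Definition]{Claim}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
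\newcommand{\fm}{{\mathfrak m}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\sH}{{\mathsf H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newcommand{\itm}[2]{\par\smallskip\noindent\textup{(\ref{#1}.#2)}\ }

\begin{document}
\maketitle

\begin{abstract}
We construct a smooth projective family of rationally connected threefolds
in which one fiber is birational to a del Pezzo fibration, while every other
fiber is birational to exactly two Mori fiber spaces, both of them Fano.
Hence the types of Mori fiber spaces which a threefold admits are
neither deformation invariants nor symplectic invariants.
\end{abstract}

\section{Introduction}\label{sec:intro}
One of the main reasons to describe divisorial contractions explicitly is to
decide which Mori fiber spaces are birational to each other.
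This paper uses Kawakita's classification of contractions to c$A$ points,
begun in \cite{Kwk02} and continued in \cite{Kwk03},
to study how the answer changes in a smooth family.

Much of the coarse birational classification of threefolds is constant in
smooth projective families. This holds for the Kodaira dimension
(\cite{KM92}) and for rational connectedness (\cite{KMM92}).
The minimal model program turns a rationally connected threefold into
a Fano threefold, a del Pezzo fibration or a conic bundle,
and the threefold is called \textit{solid} if only the first outcome is
possible. We prove that this last division is not constant.

\begin{Theorem}\label{th:intro}
\textup{(See \textbf{Theorem \ref{th:main}}.)}
There exists a smooth projective family $\cV\to T$ of rationally connected
threefolds over a Zariski open neighborhood $T$ of $0\in\bA^1$
with the following properties.
\itm{th:intro}{1} The fiber $V_0$ is birational to a del Pezzo fibration of
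degree $1$ over $\bP^1$.
\itm{th:intro}{2} For $t\ne0$, the fiber $V_t$ is birational to exactly two
Mori fiber spaces. Both are Fano threefolds, so $V_t$ is solid.
\end{Theorem}

We know of no earlier smooth projective family with both solid and non-solid
fibers. All the fibers are symplectomorphic, so Gromov--Witten theory
cannot characterize solidity. In contrast, rational connectedness of threefolds
is a symplectic invariant (\cite{Ti12}), and quantum cohomology proves the
irrationality of smooth quartic threefolds (\cite{Ca26}) as well as Shokurov's
conjecture on conic bundles (\cite{CKPZ26}).
The theorem does not decide whether rationality is
a deformation invariant of smooth projective threefolds.

Our family resolves a family of quartic threefolds with one c$A_2$ point.
Over this point there is a divisorial contraction with weights $(3,3,2,1)$.
On the special quartic the two coordinates of weight $3$ are linear forms,
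and they span a pencil of rational surfaces. The deformation bends these
coordinates, and that pencil disappears. The difficult part is
(\ref{th:intro}.2), which says that no other fibration takes its place.
For this we examine every divisorial contraction to the two Fano models.

The closest earlier work is the following.
Corti and Mella \cite{CM04} proved that a general quartic with a point
$xy+z^3+w^3=0$ has exactly two models, and they raised the problem of
how the set of models behaves under deformation.
The map between our two models, the involutions attached to lines and the
use of test surfaces come from their paper and from \cite{CPR00}.
Their theorem does not apply here, since our singularity is worse and our second
model is not quasi-smooth.
Abban and Kaloghiros \cite{AK16} constructed many links from quartics with
a c$A_n$ point. The fibration on our special fiber is of the same kind,
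and we claim no novelty for it.
Cheltsov and Grinenko \cite{CG17} showed that the number of models can vary in an
equisingular family of Fano threefolds, but the members which they compare are
all solid. Zhuang \cite{Zh19} showed that superrigidity is not locally closed.
Finally, stable rationality of threefolds (\cite{HKT}) and rationality of
fourfolds (\cite{HPT18}) are known not to be deformation invariants.


\section{Statement of Theorem}\label{sec:state}
The ground field is $\bC$. Local coordinates are analytic.
A divisorial contraction is an extremal one between $\bQ$-factorial
varieties with terminal singularities, as in \cite{Kwk02}.

\begin{Definition}\label{def:mfs}
A \textit{Mori fiber space} is a morphism $V\to B$ with connected fibers between
normal projective varieties such that $V$ is $\bQ$-factorial and terminal,
$-K_V$ is relatively ample, the relative Picard number is $1$, and
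$\dim B<\dim V$. Following \cite{AO18}, a rationally connected variety is
\textit{solid} if it is not birational to a Mori fiber space with $\dim B>0$.
\end{Definition}

\begin{Construction}\label{con:family}
Let $u,w,x,y,z$ be homogeneous coordinates on $\bP^4$, and let $P$ be the
$u$-point. Take general forms $a_3,b_2,b_3,b_4\in\bC[x,y,z]$
of the degrees indicated. For $t\in\bC$ let $X_t\subset\bP^4$
be the quartic defined by
\begin{align*}
F_t=(ux+tw^2)(uy+tw^2)+(x-y)w^3+ua_3+w^2b_2+wb_3+b_4.
\end{align*}
\end{Construction}

Here is the precise form of the theorem.

\begin{Theorem}\label{th:main}
There exist a Zariski open set $0\in T\subset\bA^1$ and a smooth projective
morphism $\cV\to T$ whose fiber $V_t$ is a resolution of $X_t$,
with the following properties.
\itm{th:main}{1} $X_0$ is birational to a Mori fiber space over $\bP^1$ whose
generic fiber is a del Pezzo surface of degree $1$.
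\itm{th:main}{2} For $t\in T\setminus\{0\}$, there are up to isomorphism exactly
two Mori fiber spaces birational to $X_t$. They are $X_t$ itself and a Fano
complete intersection of degrees $3$ and $4$ in $\bP(1,1,1,1,2,2)$.
\end{Theorem}

\begin{Corollary}\label{cor:sympl}
There exist two smooth projective rationally connected threefolds,
symplectomorphic for suitable K\"ahler forms, exactly one of which is solid.
\end{Corollary}

\begin{proof}
Embed $\cV$ in $\bP^N\times T$. Parallel transport for the Fubini--Study form
identifies any two fibers symplectically.
\end{proof}


\section{Noether--Fano Technique}\label{sec:NF}
In this section we collect the tools. Throughout it, $V$ is a $\bQ$-factorial
terminal Fano threefold with $\Cl V=\bZ K_V$.
In particular every member of $|-K_V|$ is a prime divisor.

\begin{Notation}\label{not:max}
The \textit{degree} of a curve $C\subset V$ is $-K_V\cdot C$.
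The \textit{degree} of a mobile linear system $\sM\subset|-nK_V|$ is $n$.
For an exceptional divisor $E$ over $V$, we write $a(E)$ for its discrepancy and
$m(E)$ for the multiplicity of $\sM$ along it.
We call $E$ \textit{maximal} if $m(E)>na(E)$.

A section $f$ of $-nK_V$ is a rational section of $-nK$ on every birational
model. We write $\ord_Ef$ for its order along $E$ in this sense.
A general section of $\sM$ has $\ord_Ef=m(E)-na(E)$.
\end{Notation}

\begin{Theorem}\label{th:NF}
\textup{(\cite[Proposition 2.10, Theorem 4.2]{Co95}.)}
Every three-dimensional Mori fiber space $V'\to B$ carries a very ample linear
system with the following property. If a birational map $V\dashrightarrow V'$ is
not an isomorphism, then the strict transform of the system on $V$ has a maximal
divisor which is the exceptional divisor of a divisorial contraction to $V$.
\end{Theorem}

\begin{Theorem}\label{th:contr}
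Let $E$ be the exceptional divisor of a divisorial contraction to $V$.
\itm{th:contr}{1} \textup{(\cite{Pu00}, \cite{Co00}.)}
If $E$ is maximal and its center is a smooth point, then the intersection of two
general members of $\sM$ has multiplicity $>4n^2$ at that point.
\itm{th:contr}{2} \textup{(\cite{Kwm96}.)}
If the center contains a point of type $\frac12(1,1,1)$, then the contraction is
the blow-up of that point, and $a(E)=1/2$.
\itm{th:contr}{3} \textup{(\cite[Theorem 1.13]{Kwk03}, \cite{Ya18}, \cite{Pa24}.)}
Assume that the center is a c$A_2$ point other than the simple singularity $E_6$.
Then the germ can be written as $X_1X_2+\varphi(X_3,X_4)=0$ so that the
contraction is the weighted blow-up with weights $(r_1,r_2,a,1)$.
Here $a=a(E)$ is coprime to $r_1$, $r_1+r_2=3a$, and $\varphi$ has weight $3a$
and contains the monomial $X_3^3$.
\end{Theorem}

\begin{Remark}\label{rem:arc}
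In (\ref{th:contr}.3), the local equation of a member of $\sM$ is represented by
a series of weight $\ge m(E)$. Hence it vanishes to order $\ge m(E)$ along any
arc on which the $X_i$ have orders at least $(r_1,r_2,a,1)$.
\end{Remark}

We give two lemmas which lower the degree.

\begin{Lemma}\label{lem:drop}
Let $V\dashrightarrow V'$ be a birational map to a Fano threefold with the same
properties as $V$. Assume that exactly one prime divisor on $V'$ is exceptional
over $V$, and that it is maximal for $\sM$.
Then the strict transform of $\sM$ on $V'$ has degree $<n$.
\end{Lemma}

\begin{proof}
The sections of $\sM$ are regular sections of $-nK_{V'}$, and they all vanish
along that divisor. The strict transform is obtained by removing this non-zero
fixed part.
\end{proof}

The next lemma is a version of the elliptic involutions of \cite{CPR00}.

\begin{Lemma}\label{lem:inv}
Assume that $\Aut V$ is trivial. Let $\sH\subset|-K_V|$ be a pencil whose base
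scheme $Z$ is reduced, and assume the following.
\itm{lem:inv}{1} A general member is smooth at the smooth points of $V$ and has
Du Val singularities.
\itm{lem:inv}{2} At each singular point of $V$ on $Z$, the preimage of $Z$ in
the index one cover is smooth or has a node.

\smallskip\noindent
Let $\widetilde S$ be the minimal resolution of the generic member,
a K3 surface over $\bC(\bP^1)$. Let $\Theta$ be the set of its exceptional curves
and of the strict transforms of the components of $Z$.
Let $\Gamma$ be a component of $Z$, and let $\iota$ be a non-trivial involution
of $\widetilde S$ over $\bC(\bP^1)$ which preserves $\Theta\setminus\{\Gamma\}$.
If $\mult_\Gamma\sM>n$, then the birational involution $\iota$ of $V$ lowers the
degree of $\sM$.
\end{Lemma}

\begin{proof}
First we show that $\iota$ preserves each member $D=\divis(h_0)$ of $\sH$ as a
valuation. Let $S=\divis(h_1)$ be a general member. The rational $3$-form
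$h_1^{-1}$ equals $d(h_0/h_1)\wedge\omega$, where $\omega$ generates
$H^0(K_{\widetilde S})$. Since $\iota^*\omega=\pm\omega$, we have
$\iota^*h_i=\pm h_i$. Thus $D'=\iota(D)$ satisfies $\ord_{D'}h_0=1$ and
$\ord_{D'}h_1=0$. If $D'\ne D$, then $D'$ is exceptional over $V$, and $D$ and $S$
have multiplicities $a+1$ and $a$ along it, where $a=a(D')>0$.
Its center therefore lies in $Z$, and its log discrepancy for $(V,S+D)$ is $-a<0$.

The pair $(V,S+D)$ is log canonical at the generic points of $Z$.
It is also log canonical at the singular points of $V$ on $Z$, by
(\ref{lem:inv}.2) and inversion of adjunction (\cite{Kwk07}).
So the center is a smooth point of $V$. But $S$ is smooth there, so its
multiplicity along $D'$ is at most $a-1$. This contradiction shows $D'=D$.

The other prime divisors on $V$ correspond to the curves on $\widetilde S$
outside $\Theta$. The curve $\Gamma\in\Theta$ corresponds to the blow-up of $V$
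at the generic point of $\Gamma$, which is maximal.
If $\iota(\Gamma)=\Gamma$, then $\iota$ is an isomorphism of $V$ in codimension
$1$, hence an automorphism, contrary to the assumption.
So $\iota(\Gamma)\notin\Theta$, and Lemma \ref{lem:drop} applies.
\end{proof}

We turn to the exclusion of curves.

\begin{Lemma}\label{lem:delta}
Let $S\in|-mK_V|$ be normal, and let $C\subset S$ be a smooth rational curve along
which $S$ has only singularities of type $A$. Then
\begin{align*}
C^2=-2-(m-1)\deg C+\sum_p\delta_p,
\end{align*}
where $p$ runs over the singular points of $S$ on $C$, and the following hold.
\itm{lem:delta}{1} If $p$ is of type $A_k$, then $\delta_p\le(k+1)/4$.
For $k=1,2$ we have $\delta_p=1/2,\,2/3$ respectively.
\itm{lem:delta}{2} Assume that $p$ is a Gorenstein singular point of $V$, and that
$S$ is general in a linear system of surfaces containing $C$ whose equations span
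a space of dimension $\ge2$ in $\fm_p/\fm_p^2$. Then $\delta_p<e$, where $e$ is the
order along $C$ of the Jacobian ideal of $V$ at $p$.
\end{Lemma}

\begin{proof}
On the minimal resolution of an $A_k$ point, $C$ meets only one exceptional curve,
say the $i$-th, and does so transversally. Put $j=k+1-i$. Adjunction gives the
formula with $\delta_p=ij/(i+j)$, and (\ref{lem:delta}.1) follows.

The Jacobian ideal of $S$ has order $\ge\min\{i,j\}>\delta_p$ along $C$.
Write $V=(F=0)$ and $S=(F=G=0)$ in $\bC^4$, and let $\tau$ be a parameter on $C$.
Along $C$ we have $dF=\tau^e\theta$ with $\theta(0)\ne0$, and a general $dG$ is not
proportional to $\theta$ at $p$. Hence the Jacobian ideal of $S$, which is
generated by the coefficients of $dF\wedge dG$, has order exactly $e$.
\end{proof}

\begin{Lemma}\label{lem:test}
We have $\mult_\Gamma\sM\le n$ for an irreducible curve $\Gamma$ in each of the
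following cases.
\itm{lem:test}{1} $\Gamma$ is smooth and is cut out as a scheme by members of
$|-mK_V|$, and on a general such member $S$ we have
$m(-K_V)^3-2\deg\Gamma+\Gamma^2\le0$ and $\Gamma^2<0$.
\itm{lem:test}{2} A pencil in $|-K_V|$ has reduced base scheme $\Gamma+C$, its
general member $S$ is normal, and the intersection form of $S$ is negative
semi-definite on the components of $C$.
\end{Lemma}

\begin{proof}
(\ref{lem:test}.1)
The surface $S$ is smooth at the smooth points of $V$. This follows from Bertini's
theorem off $\Gamma$, and from the global generation of the twisted conormal sheaf
along $\Gamma$. Since $S$ contains no other base curve of $\sM$, we have
$\sM|_S=\nu\Gamma+L$ with $L$ mobile and $\nu\ge\mult_\Gamma\sM$. Then
\begin{align*}
0\le L^2=m(-K_V)^3n^2-2n\nu\deg\Gamma+\nu^2\Gamma^2,
\end{align*}
which forces $\nu\le n$.

\smallskip\noindent(\ref{lem:test}.2)
Write the restriction of a general member of $\sM$ as $\nu\Gamma+C'+L$, where $C'$
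is supported on $C$ and $L$ has no component in $\Gamma+C$. Suppose $\nu>n$. Then
$L+(\nu-n)\Gamma\equiv nC-C'=N^+-N^-$, where $N^\pm$ are effective and have no
common component. We have $N^+\ne0$, since the left side has positive degree. Now
\begin{align*}
0\ge(N^+)^2=N^+\cdot(N^-+L+(\nu-n)\Gamma)\ge0.
\end{align*}
Hence $N^+\cdot\Gamma=0$, and $N^+\cdot C=0$ by semi-definiteness.
This contradicts the ampleness of $\Gamma+C$.
\end{proof}


\section{First Step to Proof}\label{sec:first}
In this section we construct $\cV$ and reduce the theorem to the cases $t=0$
and $t=1$. We may assume that $z^3$ appears in $a_3$.

In the chart $u=1$, give the weights $(3,3,2,1)$ to $x+tw^2$, $y+tw^2$, $z$, $w$.
Then $F_t$ has weight $6$, and its leading term is
\begin{gather}\label{eq:lead}
(x+tw^2-w^3)(y+tw^2+w^3)+f_t,\\
f_t=w^6+a_3(-tw^2,-tw^2,z)+w^2b_2(-tw^2,-tw^2,z).\notag
\end{gather}
Note that $f_t$ is a cubic form in $z$ and $w^2$.

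\begin{Lemma}\label{lem:basic}
Let $t=0$ or $1$. Then $f_t$ has three distinct roots, $X_t$ is smooth outside $P$,
and $P$ is a c$A_2$ point with Milnor number $10$.
Moreover $\Cl X_t=\bZ K_{X_t}$.
\end{Lemma}

\begin{proof}
The roots are distinct for general $a_3,b_2$, and then (\ref{eq:lead}) gives the
type of $P$. As the four forms vary, $X_t$ is a general member of a linear system
whose base locus lies on the line $x=y=z=0$. For $t=1$ the base locus is $P$.
For $t=0$ we have $\partial F_0/\partial x=w^3$ on the line.
So $X_t\setminus P$ is smooth by Bertini's theorem.

Let $U$ be the complement of the line. The linear system contains all products of
a linear form with a cubic form in $x,y,z$, so it embeds $U$.
Let $\overline U$ be the normalization of the closure of the image.
By \cite[Theorem 1]{RS06}, the class group of a normal projective variety of
dimension $\ge4$ restricts isomorphically to that of a general member of an ample
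base point free linear system. Applying this to $\overline U$, we see that
$\Cl U\to\Cl(X_t\cap U)=\Cl X_t$ is surjective.
\end{proof}

\begin{Lemma}\label{lem:reduce}
Theorem \textup{\ref{th:main}} follows from \textup{(\ref{th:main}.1)} and the
case $t=1$ of \textup{(\ref{th:main}.2)}, for general $a_3,b_2,b_3,b_4$.
\end{Lemma}

\begin{proof}
For $t=\rho^2\ne0$, the substitution
$(u,w,x,y,z)\mapsto(\rho^{-3}u,\rho^{-1}w,\rho^3x,\rho^3y,\rho^3z)$ identifies
$X_t$ with the quartic $X_1$ attached to $(t^3a_3,t^2b_2,t^4b_3,t^6b_4)$.
A Zariski open condition which holds for $(a_3,b_2,b_3,b_4)$ holds for this
quadruple for all but finitely many $t$. Let $T$ consist of $0$ and these values
of $t$. Then the conclusion of Lemma \ref{lem:basic} holds on all of $T$.

Blow up the family along $P\times T$ with the above weights. The leading term
(\ref{eq:lead}) has an isolated singularity for every $t\in T$, so the orbifold
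charts of the result are smooth over $T$. Since $z^3$ appears, the only
singularities are two sections of points of type $\frac13(1,1,2)$, along which the
family is \'etale locally trivial. A functorial resolution $\cV$ of the total space
is therefore smooth and projective over $T$.
\end{proof}


\section{Exceptional Case}\label{sec:excep}
In this section we treat the fiber over $t=0$.

\begin{Proposition}\label{prop:zero}
Assertion \textup{(\ref{th:main}.1)} holds.
\end{Proposition}

\begin{proof}
Consider the generic member $y=\tau x$ of the pencil spanned by $x$ and $y$.
Multiply its equation by $x^2$, and put $v_2=xw$ and $v_3=x^2u$.
We obtain the surface
\begin{align*}
\tau v_3^2+a_3v_3+(1-\tau)v_2^3+b_2v_2^2+xb_3v_2+x^2b_4=0
\end{align*}
in $\bP(1,1,2,3)$ over $\bC(\tau)$, with coordinates $x,z,v_2,v_3$.
As the four forms vary, the base points are $x=v_2=v_3=0$ and one point with
$x=z=0$, and the surface is smooth at both. By Bertini's theorem it is a smooth
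del Pezzo surface of degree $1$.

Its open subset $x\ne0$ is the generic fiber of
$y/x\colon X_0\setminus(x=0)\to\bA^1$, which has trivial class group by
Lemma \ref{lem:basic}. The complement is an irreducible anticanonical curve.
So the surface has Picard number $1$ over $\bC(\tau)$.
Take a smooth projective model over $\bP^1$ with this generic fiber and run the
minimal model program over $\bP^1$. The program does not change the generic fiber,
and it ends with the required Mori fiber space.
\end{proof}


\section{General Case}\label{sec:gen}
In this section we treat $X=X_1$. We write its equation as
$F=u^2xy+u\alpha+\beta$, where
\begin{align*}
\alpha=w^2(x+y)+a_3,\qquad\beta=w^4+(x-y)w^3+w^2b_2+wb_3+b_4.
\end{align*}
We put $g(x,z)=(x^3+xb_2-a_3)|_{y=x}$. Since $f_1=-g(-w^2,z)$, the cubic $g$ has
distinct roots. Exchanging $x$ and $y$ and changing the sign of $w$ preserves
the shape of $F$.

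\begin{Construction}\label{con:Y}
As in \cite{CM04}, we define
\begin{align*}
Y=(xy_2-yy_1=\alpha,\ \ y_1y_2+\beta=0)\subset\bP(1,1,1,1,2,2),
\end{align*}
with coordinates $w,x,y,z,y_1,y_2$. Let $Q_i$ be the $y_i$-point.
In the coordinates $\xi=y_1+w^2+xw$ and $\eta=y_2-w^2+yw$, the equations become
\begin{gather*}
x\eta-y\xi=a_3,\qquad s_2w^2+s_3w+s_4=0,\\
s_2=\xi-\eta+xy+b_2,\qquad s_3=b_3-x\eta-y\xi,\qquad s_4=\xi\eta+b_4.
\end{gather*}
Let $R$ be the point $x=y=z=\xi=\eta=0$, and let $W\subset\bP(1,1,1,2,2)$ be
the cubic $x\eta-y\xi=a_3$.
Both $X$ and $Y$ have a projection $\pi$ of degree $2$ to the $\bP^3$ with
coordinates $w,x,y,z$. Its discriminant is $\Delta=\alpha^2-4xy\beta$.
We write $O\in\bP^3$ for the $w$-point, and put
$\Sigma=(xy=\alpha=\beta=0)\subset\bP^3$. This scheme parametrizes the lines on $X$
through $P$.
\end{Construction}

Our aim is the following proposition. Together with Lemma \ref{lem:reduce} and
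Proposition \ref{prop:zero}, it completes the proof of Theorem \ref{th:main}.

\begin{Proposition}\label{prop:gen}
The Mori fiber spaces birational to $X$ are exactly $X$ and $Y$.
\end{Proposition}

First we record how generality is used.

\begin{Lemma}\label{lem:gen}
The following hold for general $a_3,b_2,b_3,b_4$.
\itm{lem:gen}{1} $Y$ is quasi-smooth outside $R$.
\itm{lem:gen}{2} $\Sigma$ consists of $24$ reduced points, none on the line
$x=y=0$. No line through $O$ contains two of them.
\itm{lem:gen}{3} No non-trivial automorphism of $\bP^3$ preserves $\Sigma$.
\itm{lem:gen}{4} $\Delta$ vanishes on no line. Its restriction to each of the three
lines $x-y=g=0$ is not a square.
\itm{lem:gen}{5} On $W$, the divisor $s_2=0$ is prime and the locus
$s_2=s_3=s_4=0$ is finite.
\end{Lemma}

\begin{proof}
(\ref{lem:gen}.1)
The affine cone over $W$ is smooth outside its vertex, because $z^3$ appears in
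$a_3$. Varying $b_4$, we need only check the points with $x=y=z=0$. There the
differential of the first equation is $\eta\,dx-\xi\,dy$, which vanishes only at
$R$. The second equation restricts to $y_1y_2+w^4$, which is quasi-smooth.

\smallskip\noindent(\ref{lem:gen}.2)
The curve $B=(xy=\alpha=0)$ is a union of two smooth plane cubics. It meets the line
$x=y=0$ only at $O$, and $\beta(O)\ne0$. So the first assertion follows from
Bertini's theorem. The forms $w^2b_2+wb_3+b_4$ take arbitrary values at any two
distinct points other than $O$. Thus it is two conditions for $\beta$ to vanish
at a pair of points of $B\setminus O$, while the pairs collinear with $O$ depend on
one parameter.

\smallskip\noindent(\ref{lem:gen}.3)
An automorphism preserving $\Sigma$ preserves the pair of planes $xy=0$, since any
other plane contains at most $6$ points of $B$. It then preserves $B$, since $12$
points on a smooth plane cubic determine the cubic. The stabilizer of $B$ is finite
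and acts faithfully on $B$. An element $\gamma$ of it preserves $\Sigma$ only if
$\gamma^*\beta$ and $\beta$ are proportional on $B$, which is a closed condition on
$\beta$. For $\gamma\ne1$ this condition fails if we choose $\beta$ to vanish at a
point $p\in B$ and not at $\gamma(p)$.

\smallskip\noindent(\ref{lem:gen}.4)
A line in $xy=0$ on which $\Delta$ vanishes would lie in $B$. For any other line,
the vanishing of $\Delta$ imposes at least $5$ conditions on $b_4$ if the line
misses $O$, and at least $3$ conditions on $b_2,b_3,b_4$ if it contains $O$.
Such lines depend on $4$ and $2$ parameters respectively.
On a line $x-y=g=0$ we may put $x=y=1$. Then
$\Delta=4w^2-4b_3w+a_3^2-4b_4$, which is not a square for general $b_4$.

\smallskip\noindent(\ref{lem:gen}.5)
The divisor is $(x-y)\xi+x(xy+b_2)-a_3=0$ in $\bP(1,1,1,2)$, and it is prime since
$g\ne0$. The second assertion follows by varying $b_3$ and $b_4$.
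\end{proof}

\begin{Lemma}\label{lem:Y}
\textup{(\ref{lem:Y}.1)} $Y$ is a terminal Fano threefold with $\Cl Y=\bZ K_Y$ and
$(-K_Y)^3=3$. Its singular points are $Q_1,Q_2$, of type $\frac12(1,1,1)$, and the
c$A_2$ point $R$. In the local coordinates $x,y,z,\xi$ at $R$, its equation has
quadratic part $(x-y)\xi$, and the cubic part restricts to $g$ on $x-y=\xi=0$.
\itm{lem:Y}{2} The curves on $Y$ contracted by $\pi$ are the smooth curve
$\Gamma_0=(x=y=z=0)$ of degree $1$, which contains $Q_1,Q_2,R$, and one curve
$\Lambda$ of degree $1/2$ over each point of $\Sigma$. Each $\Lambda$ contains
$Q_1$ or $Q_2$.
\itm{lem:Y}{3} $\Aut X$ and $\Aut Y$ are trivial.
\itm{lem:Y}{4} Let $V=X$ or $Y$. If a pencil in $|-K_V|$ has reduced base scheme,
then its general member is normal, and is smooth at the smooth points of $V$.
\end{Lemma}

\begin{proof}
(\ref{lem:Y}.1)
With $w=1$, the second equation gives $\eta-\xi=xy+b_2-(x+y)\xi+\xi^2$ modulo
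$\fm_R^3$. Substituting this in the first gives the description of $R$.
The formulas $y_1=ux$ and $y_2=uy+\alpha/x$ define an isomorphism
\begin{align*}
\psi_x\colon X\setminus(x=0)\cong Y\setminus(x=0).
\end{align*}
The divisor $x=0$ on $Y$ is prime, because its part with $yy_1\ne0$ is an open
subset of a plane and the rest is a curve. Hence it generates $\Cl Y$.
Finally $-K_Y=\cO_Y(1)$ by adjunction.

\smallskip\noindent(\ref{lem:Y}.2)
A fiber of $\pi$ is given by a linear equation and a conic in the
$(y_1,y_2)$-plane. The linear equation vanishes identically only over $O$,
and it defines a component of the conic only over $\Sigma$.

\smallskip\noindent(\ref{lem:Y}.3)
An automorphism of $X$ fixes $P$, and an automorphism of $Y$ acts on $|-K_Y|$.
In both cases it acts on $\bP^3$ and preserves $\Sigma$. By (\ref{lem:gen}.3) it is
the identity or the covering involution of $\pi$. The latter is given by
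$u\mapsto-u-\alpha/xy$, respectively $y_1\mapsto-y_1-\alpha/y$.
It does not preserve the anticanonical ring, so it is not an automorphism.

\smallskip\noindent(\ref{lem:Y}.4)
At a given smooth point of $V$, at most one member of $|-K_V|$ is singular.
This is clear for $X$. For $Y$ it holds because $d\pi$ has rank $\ge2$, as no point
of $Y$ satisfies $x=y=y_1=y_2=0$. The assertion follows from Bertini's theorem,
since the base scheme has finitely many singular points.
\end{proof}

Second we list five divisors which lower the degree. Let $E_x$ and $E_y$ be the
exceptional divisors of the weighted blow-ups of $P$ in which $x$, respectively
$y$, has weight $2$ and the other coordinates have weight $1$.
Define $E_\xi$ and $E_{x-y}$ over $R$ in the same way.
Such a weighted blow-up depends only on the linear part of the coordinate of weight
$2$, so these four are all the cases with $a=1$ in (\ref{th:contr}.3).
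Let $G_i$ be the exceptional divisor of the blow-up of $Q_i$.

We call a mobile linear system on $X$ or $Y$ \textit{minimal} if no birational map
to $X$ or $Y$ lowers its degree.

\begin{Lemma}\label{lem:links}
None of $E_x,E_y,G_1,G_2,E_\xi$ is maximal for a minimal system.
\end{Lemma}

\begin{proof}
Along $E_x$ the function $x/w$ vanishes, $y_1/w^2$ is a unit, and $y/w,z/w$ have
independent residues. So $\psi_x$ identifies $E_x$ with the divisor $x=0$ on $Y$.
Along $G_2$, with $y_2=1$, the coordinates $w,y,z$ have order $1/2$, and $x,y_1$
have orders $3/2$ and $2$. So $\psi_x$ identifies $G_2$ with the divisor $x=0$ on
$X$. Lemma \ref{lem:drop}, applied to $\psi_x$ and its inverse, settles $E_x$ and
$G_2$. For $E_y$ and $G_1$ we use the map $y_2=-uy$, $y_1=-ux-\alpha/y$ instead.

The projection $Y\dashrightarrow W$ has degree $2$, and its involution
$\sigma\colon w\mapsto-w-s_3/s_2$ is an automorphism of $Y\setminus(s_2=0)$.
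By (\ref{lem:gen}.5), the divisor $s_2=0$ on $Y$ is prime and dominates the divisor
$s_2=0$ on $W$. The divisor $E_\xi$ also dominates it, since $E_\xi$ is the surface
$(x-y)\xi+x(xy+b_2)-a_3=0$ in $\bP(1,1,1,2)$. Hence $\sigma$ exchanges these two
divisors, and Lemma \ref{lem:drop} applies.
\end{proof}

Now we restate the conclusion.

\begin{Lemma}\label{lem:restate}
Proposition \textup{\ref{prop:gen}} holds if, for every minimal system on $V=X$ or
$Y$, no divisorial contraction to $V$ has a maximal exceptional divisor.
\end{Lemma}

\begin{proof}
The threefolds $X$ and $Y$ are birational Mori fiber spaces of different degrees.
Let $V'$ be any Mori fiber space birational to them. Among all birational maps
$V\dashrightarrow V'$ with $V=X$ or $Y$, choose one for which the strict transform
of the system in Theorem \ref{th:NF} has the least degree. This transform is
minimal, so the map is an isomorphism.
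\end{proof}

In the remaining four lemmas, $\sM$ is a minimal system of degree $n$ on $V$, and
$E$ is the exceptional divisor of a divisorial contraction to $V$.
We suppose that $E$ is maximal and exclude every possible center.
If the center is a curve $\Gamma$, then $\mult_\Gamma\sM>n$, and intersecting two
general members of $\sM$ gives $\deg\Gamma<(-K_V)^3$.

We need a normal form at $P$. Put $u=1$. By (\ref{eq:lead}) and the Morse lemma with
parameters $z,w$, we can write
\begin{align*}
F=x'y'+f(z,w),\qquad f=(\text{unit})\cdot\prod_{i=1}^3(z-\zeta_i(w)).
\end{align*}
Here $x',y'$ have linear parts $x,y$, and the $\zeta_i\in(w^2)$ are distinct modulo
$w^3$. On the surface $x'=y'=0$ we have
\begin{align}\label{eq:crit}
x=-w^2+w^3+\cdots,\qquad y=-w^2-w^3+\cdots,
\end{align}
where the dots have weight $\ge4$ for $\wt(z,w)=(2,1)$.

\begin{Claim}\label{cl:sec}
Let $S\subset X$ be the germ given by $z=\zeta(w)+\lambda x'+\mu y'$, where
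$\zeta\in(w^2)$, and $\lambda,\mu\in\bC\{x',y',w\}$ have constant terms
$\lambda_0,\mu_0$. Let $\gamma$ be the coefficient of $w^4$ in
$(\partial f/\partial z)(\zeta,w)$. If $f(\zeta,w)-\gamma^2\lambda_0\mu_0w^8$ has
order $k+1\le8$, then $S$ is of type $A_k$.
\end{Claim}

\begin{proof}
For $\wt(x',y',w)=(4,4,1)$, the equation of $S$ is
\begin{align*}
(x'+\gamma\mu_0w^4)(y'+\gamma\lambda_0w^4)+f(\zeta,w)-\gamma^2\lambda_0\mu_0w^8
\end{align*}
up to terms of weight $\ge9$. Apply the Morse lemma with parameter $w$.
\end{proof}

\begin{Lemma}\label{lem:Xpt}
The center of $E$ is not a point of $X$.
\end{Lemma}

\begin{proof}
Smooth points are excluded by (\ref{th:contr}.1), since two members of $\sM$ meet in
a cycle of degree $4n^2$. So the center is $P$, and we use (\ref{th:contr}.3).
The case $a=1$ is excluded by Lemma \ref{lem:links}. For $a\ge3$ the Milnor number
would be at least $16$. Hence $a=2$ and $m(E)>2n$, and the weights of
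$X_1,\dots,X_4$ may be taken to be $(3,3,2,1)$ or $(1,5,2,1)$.

\smallskip\noindent\textit{Weights $(3,3,2,1)$.}
Take the section of $X$ by the plane $x=y$, $z=cx$, with $c$ general. These quartic
curves have no fixed component, so a general one has no component in the base locus
of $\sM$. Its equation at $P$ has leading term
$(x+w^2)^2+(b_2-a_3)(1,1,c)\,w^6$. So it has two branches, on which
$x+w^2,y+w^2,z,w$ have orders $3,3,2,1$. By (\ref{eq:lead}) the Jacobian ideal of $X$
has order $\ge3$ on them, and hence so do $X_1$ and $X_2$.
Then $\varphi(X_3,X_4)$ has order $\ge6$, which forces $X_3$ to have order $\ge2$.
Remark \ref{rem:arc} gives $4n\ge2m(E)$, a contradiction.

\smallskip\noindent\textit{Weights $(1,5,2,1)$.}
By symmetry we may assume that the linear parts of $X_1,X_2$ are proportional to
$x,y$. The cubic part of $F$ restricts to a multiple of $z^3$ on $x=y=0$, so the
linear part of $X_3$ is proportional to $z-cx-c'y$ for some $c,c'$.
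Let $S$ be a general member $z=cx+\lambda y$ of the pencil spanned by $y$ and $z-cx$.

The base curve $C$ of this pencil is given by $u\alpha+\beta=0$ over a line through
$O$. By (\ref{lem:gen}.2), the common factor of $\alpha$ and $\beta$ on this line has
degree $\le1$. So $C$ is reduced, and it is either irreducible or the union of a line
$\ell$ and an irreducible cubic $C'$.

By (\ref{eq:crit}) and Claim \ref{cl:sec}, with $\zeta=-(c+\lambda)w^2+\cdots$, the
point $P\in S$ is of type $A_5$. The Morse lemma with parameter $w$ presents it as
$x''y''=(\text{unit})\cdot w^6$, where $x'',y''$ have linear parts $x,y$ and
\begin{align*}
y\equiv y''-w^2\quad\text{modulo }(x'',y'')\fm_P+(w^3).
\end{align*}
On the minimal resolution, which is a K3 surface, let $e_i$ be the exceptional curve
along which $x'',y'',w$ have orders $i,6-i,1$. Using the same letters for strict
transforms, we obtain
\begin{align*}
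\divis(y)=C+2(e_1+e_2+e_3+e_4)+e_5.
\end{align*}
It follows that $C\cdot e_1=2$, $C\cdot e_4=1$, the other $C\cdot e_i$ are zero, and
$C^2=-2$. In the reducible case $\ell$ is not tangent to the $w$-axis, because
$O\notin\Sigma$. So $\ell$ meets $e_1$ and $C'$ meets $e_4$, and
$\divis(y)\cdot\ell=1$ gives $\ell\cdot C'=1$ and $C'^2=-2$.
Thus $e_2,\dots,e_5$ and the components of $C$ form a configuration of type $D_5$ or
$E_6$, which is negative definite.

Along $e_1$, the function $X_1$ has order $1$ and $X_3$ has order $\ge2$.
So $X_2=-\varphi/X_1$ has order $\ge5$. By Remark \ref{rem:arc}, the equation $h$ of a
general member of $\sM$ has order $>2n$ along $e_1$. The rational function $h/y^n$
therefore vanishes along $e_1$, while its poles lie in the negative definite
configuration. This is impossible, because the polar divisor of a non-constant
function has non-negative square.
\end{proof}

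\begin{Lemma}\label{lem:Xcurve}
The center of $E$ is not a curve on $X$.
\end{Lemma}

\begin{proof}
The center $\Gamma$ has degree $\le3$. We use two observations.
First, the section of $X$ by the plane $x=y=0$ is an irreducible quartic, and a general
hyperplane section containing any other plane through $P$ is of type $A$ at $P$.
Second, by (\ref{lem:gen}.2) the Jacobian ideal of $X$ has order $1$ along any line
on $X$ through $P$. So by Lemma \ref{lem:delta}, a line in a reduced plane section has
square $<-1$ on a general hyperplane section containing the plane.

\smallskip\noindent\textit{Lines and conics which miss $P$.}
Apply (\ref{lem:test}.1) with $m=1$ and $m=2$ respectively.
The required inequalities read $4-2-2\le0$ and $8-4-4\le0$.

\smallskip\noindent\textit{Plane cubics.}
The residual curve in the plane is a line, so (\ref{lem:test}.2) applies.

\smallskip\noindent\textit{Twisted cubics.}
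Apply (\ref{lem:test}.1) with $m=2$. We have $\Gamma^2=-5$ if $P\notin\Gamma$.
If $P\in\Gamma$, then $S$ is of type $A$ at $P$ and $\Gamma^2=-5+\delta_P$, so we need
$\delta_P\le3$. This follows from (\ref{lem:delta}.2) if $x'$ or $y'$ has order $\le3$
on $\Gamma$. Otherwise $\Gamma$ is parametrized by $w$, with
$x'(w),y'(w)\in(w^4)$, and $f$ has order $\ge8$ on it. So $z(w)$ agrees with one
$\zeta_i$ modulo $w^4$. The surface $S$ is given by
\begin{align*}
z-z(w)=\lambda(x'-x'(w))+\mu(y'-y'(w))
\end{align*}
with $\lambda_0,\mu_0$ general. In Claim \ref{cl:sec} the number $\gamma$ is a non-zero
constant, and $f(\zeta,w)\in(w^8)$ has a coefficient of $w^8$ which is affine in
$\lambda_0,\mu_0$. Hence $S$ is of type $A_7$ and $\delta_P\le2$.

\smallskip\noindent\textit{Conics through $P$.}
Let $\Gamma+C$ be the plane section containing $\Gamma$. It is singular at $P$, so
$P\in C$. It is reduced, since a double line through $P$ would contradict
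(\ref{lem:gen}.2) and a double conic would contradict (\ref{lem:gen}.4).
We verify (\ref{lem:test}.2). If $C$ is a pair of lines, they have squares $<-1$ and
intersection number $\le1$, so the form is negative definite.

If $C$ is a smooth conic, then $C^2=-2+\delta_P$, and we need $\delta_P\le2$.
By (\ref{lem:delta}.2) we may assume that $x'$ and $y'$ have order $\ge3$ on $C$.
Then $C$ is tangent to the $w$-axis, and $x-y$ has order $\ge3$ on $C$ by
(\ref{eq:crit}). So $x-y$ vanishes on $C$, and the plane is $x=y$, $z=cx$ for some $c$.
The general member of the pencil is $z=cx+\lambda(x-y)$. By (\ref{eq:crit}), it has
\begin{align*}
\zeta=-cw^2+(c+2\lambda)w^3+\cdots
\end{align*}
in Claim \ref{cl:sec}. So $f(\zeta,w)$ has order $\le7$, and $\delta_P\le7/4$.

\smallskip\noindent\textit{Lines through $P$.}
Take the pencil of hyperplanes containing a general plane through $\Gamma$.
Its base scheme is $\Gamma+C$, where $C$ is a smooth cubic, and it has a node at $P$.
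A general member is of type $A_2$ at $P$, since its hyperplane does not contain the
$w$-axis. In the notation of Lemma \ref{lem:inv} we have
$\Theta=\{\Gamma,C,e_1,e_2\}$, with $C\cdot e_1=1$ and $C\cdot e_2=0$.
The system $|C|$ is an elliptic fibration with section $e_1$, and $e_2$ is the
component of a fiber which meets this section. The inversion with zero section $e_1$
preserves $C,e_1,e_2$. By Lemma \ref{lem:inv} it lowers the degree of $\sM$,
contrary to minimality.
\end{proof}

\begin{Lemma}\label{lem:Ypt}
The center of $E$ is not a point of $Y$.
\end{Lemma}

\begin{proof}
The points $Q_i$ are excluded by (\ref{th:contr}.2) and Lemma \ref{lem:links}.

\smallskip\noindent\textit{The point $R$.}
Since $g$ has distinct roots, we have $a=1$ in (\ref{th:contr}.3), so $E=E_{x-y}$ by
Lemma \ref{lem:links}. The section of $Y$ by $x=y$, $z=cx$ is $\Gamma_0+\Phi$, where
$\Phi$ is the curve of degree $2$ given by $\eta-\xi=a_3(1,1,c)x^2$.
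For general $c$ no component of $\Phi$ lies in the base locus of $\sM$.
The quadratic part $(x-y)\xi$ vanishes on $x=y$, so $\Gamma_0+\Phi$ has multiplicity
$\ge3$ at $R$, and $\Phi$ has multiplicity $\ge2$. On the hyperplane $x=y$, a series of
weight $\ge m(E)$ has multiplicity $\ge m(E)$. Thus $2n\ge2m(E)$, a contradiction.

\smallskip\noindent\textit{Smooth points on no curve $\Lambda$.}
The multiplicity of any curve at such a point is at most its degree. This is clear for
$\Gamma_0$. For any other curve, intersect it with a member of $|-K_Y|$ through the
point which does not contain it. Since $3n^2<4n^2$, this contradicts
(\ref{th:contr}.1).

\smallskip\noindent\textit{Smooth points on a curve $\Lambda$.}
By symmetry we may assume that $x=y_1=0$ on $\Lambda$, so that $Q_2\in\Lambda$.
Blow up $Q_2$, and put $y=1$. By (\ref{lem:gen}.2), the functions $x,\alpha,\beta$ are
local coordinates on $\bP^3$ at $\pi(\Lambda)$. The equations read
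$\alpha=xy_2-y_1$ and $\beta=-y_1y_2$. Hence a neighborhood of the strict transform of
$\Lambda$ has the two charts
\begin{align*}
(x,\ y_1,\ y_2)\qquad\text{and}\qquad(xy_2,\ y_1y_2,\ 1/y_2),
\end{align*}
where $G_2=(1/y_2=0)$. So its normal bundle is $\cO(-1)^{\oplus2}$.

Put $m=m(G_2)$ and $\nu=\mult_\Lambda\sM$. By Lemma \ref{lem:links} we have $m\le n/2$.
The strict transform of $\sM$ has degree $2m$ on $G_2\cong\bP^2$, so $\nu\le2m\le n$.
Now blow up the strict transform of $\Lambda$. Let $Y'$ be the result,
$D\cong\bP^1\times\bP^1$ the new divisor, and $M'$ the strict transform of a general
member of $\sM$. Then $M'|_D$ has bidegree $(\nu,\ \nu+n/2-m)$, and both entries are
$\le n$. Hence $(D,\frac1nM'|_D)$ is log canonical, and so is $(Y',D+\frac1nM')$ near
$D$ by inversion of adjunction. Since $D$ is Cartier and contains the center of $E$,
the discrepancy of $E$ for $(Y',\frac1nM')$ is $\ge0$. Finally,
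$K_{Y'}+\frac1nM'$ exceeds the pull-back of $K_Y+\frac1n\sM$ by the effective divisor
$(1-\frac\nu n)D+(\frac12-\frac mn)G_2$. So $E$ is not maximal.
\end{proof}

\begin{Lemma}\label{lem:Ycurve}
The center of $E$ is not a curve on $Y$.
\end{Lemma}

\begin{proof}
By (\ref{th:contr}.2) the center $\Gamma$ misses $Q_1$ and $Q_2$. So it has degree $1$
or $2$, and $\pi(\Gamma)$ is a conic or a line.

If $\pi(\Gamma)$ is a conic, then $\Gamma$ maps isomorphically to it, and $y_1,y_2$ agree
on $\Gamma$ with quadratic forms in $w,x,y,z$. So $\Gamma$ is cut out by members of
$|-2K_Y|$. If $R\in\Gamma$, a general such member is of type $A$ at $R$, and the Jacobian
ideal of $Y$ has order $\le2$ along $\Gamma$ because $g$ has distinct roots.
Lemma \ref{lem:delta} gives $\Gamma^2<-2$, and (\ref{lem:test}.1) applies since
$6-4-2\le0$.

From now on $l=\pi(\Gamma)$ is a line.

\begin{Claim}\label{cl:line}
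The line $l$ does not lie in $xy=0$, and it can meet the line $x=y=0$ only at $O$.
\end{Claim}

\begin{proof}[Proof of Claim \textup{\ref{cl:line}}]
The second assertion holds because $Y$ has no point over the other points of $x=y=0$.
Suppose for instance that $l\subset(x=0)$. Then $y_1=-\alpha/y$ and $y_2=-\beta/y_1$
on $\Gamma$. Both are regular along $l$, since $\Gamma$ misses $Q_1$ and $Q_2$.
So $l$ contains $O$, and the quadratic form $\alpha/y$ divides $\beta$ on $l$.
This contradicts (\ref{lem:gen}.2).
\end{proof}

Let $\sH$ be the pencil pulled back from the planes through $l$, let $Z$ be its base
scheme, and let $S$ be a general member. The degree of $Z$ is $3$.

\smallskip\noindent\textit{The case $O\notin l$.}
Here $x,y$ are coordinates on $l$, so $\alpha=x\phi_2-y\phi_1$ on $l$ for quadratic forms
$\phi_i$. The first equation of $Y$ is solved by $y_1=\phi_1+\rho x$ and
$y_2=\phi_2+\rho y$. Thus $Z\setminus\{Q_1,Q_2\}$ is the plane quartic
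\begin{align*}
(\phi_1+\rho x)(\phi_2+\rho y)+\beta=0
\end{align*}
with its node $o=(x=y=0)$ removed. It is reduced by (\ref{lem:gen}.4), and $\Gamma$ is a
component which misses $o$. Write $Z=\Gamma+C$, and let $d_i$ be the plane degree of a
component $C_i$ of $C$. A general member of $|-K_Y|$ meets $C_i$ in $d_i-\mult_oC_i$
points other than $Q_1,Q_2$. The points $Q_1,Q_2$ contribute $1$ in total to $\deg Z$,
and they contribute only to the components through $o$. Hence $\deg C_i\le d_i$.
On the other hand $\Gamma\cdot C_i\ge d_i$ on $S$, by B\'ezout's theorem in the plane,
since $S$ is smooth along $\Gamma$. So $C\cdot C_i\le0$ for every $i$.
This implies that the form on $C$ is negative semi-definite, and (\ref{lem:test}.2)
applies.

\smallskip\noindent\textit{The case $O\in l$.}
Write $(x,y,z)=r(x_0,y_0,z_0)$ on $l$, with $x_0y_0\ne0$. Then $Z=\Gamma_0+\Phi$, where
$\Phi$ is given by $x_0\eta-y_0\xi=a_3(x_0,y_0,z_0)r^2$. The curve $\Phi$ is a finite
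double cover of $l$ which misses $Q_1,Q_2$, and it is reduced by (\ref{lem:gen}.4).
Its fiber over $O$ is
\begin{align}\label{eq:fiber}
\xi\,\bigl((x_0-y_0)w^2+y_0\xi\bigr)=0.
\end{align}
At $Q_i$, the preimage of $Z$ in the index one cover is smooth, so $S$ is of type $A_1$.
At $R$ the surface $S$ is of type $A$, and the Jacobian ideal of $Y$ has order $1$ along
$\Gamma_0$. Hence $\Gamma_0^2=-1+\delta_R<0$. If $\Gamma=\Phi$, then (\ref{lem:test}.2)
applies.

So assume that $\Phi=\Gamma+C$, where both components map isomorphically to $l$.
The plane defining $S$ meets the plane $x=y$ in a line through $O$. This line is general
if $x_0\ne y_0$, and it is $l$ if $x_0=y_0$. In both cases $g$ does not vanish on it;
in the second case this is (\ref{lem:gen}.4), because $\Delta|_l$ is a square.
Hence $R\in S$ is of type $A_2$, and $\Gamma_0^2=-1/3$.

If $R\in C$, then $C^2=-4/3$. The curves $C$ and $\Gamma_0$ meet only at $R$, with
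distinct tangents, so $C\cdot\Gamma_0\le2/3$. The form on $C+\Gamma_0$ is negative
semi-definite, and (\ref{lem:test}.2) applies.

If $R\notin C$, then (\ref{eq:fiber}) consists of two distinct points, and $R\in\Gamma$.
So $Z$ has nodes at $R$ and at $C\cap\Gamma_0$. We use the notation of
Lemma \ref{lem:inv}. Let $q_i$ be the exceptional curve over $Q_i$, and let $e_1,e_2$ be
those over $R$, numbered so that $\Gamma_0$ meets $e_1$. Then
\begin{align*}
2\Gamma_0+q_1+q_2+e_1+C
\end{align*}
is a fiber of type $\mathrm{I}_0^*$ of an elliptic fibration on $\widetilde S$, and $e_2$
is a section. The inversion with zero section $e_2$ preserves each component of this
fiber, since the component group is $(\bZ/2)^2$. Thus it preserves
$\Theta\setminus\{\Gamma\}$. By Lemma \ref{lem:inv} it lowers the degree of $\sM$,
contrary to minimality.
\end{proof}

Lemmas \ref{lem:Xpt}, \ref{lem:Xcurve}, \ref{lem:Ypt} and \ref{lem:Ycurve} verify the
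hypothesis of Lemma \ref{lem:restate}. This proves Proposition \ref{prop:gen}, and with
it Theorem \ref{th:main}.


\begin{thebibliography}{CKPZ26}

\bibitem[AK16]{AK16}
H. Abban (Ahmadinezhad) and A.-S. Kaloghiros,
\textit{Non-rigid quartic 3-folds}, Compos. Math. \textbf{152} (2016).

\bibitem[AO18]{AO18}
H. Abban (Ahmadinezhad) and T. Okada,
\textit{Birationally rigid Pfaffian Fano 3-folds}, Algebr. Geom. \textbf{5} (2018).

\bibitem[Ca26]{Ca26}
J. Cai, \textit{The quartic threefold is symplectically irrational}, arXiv:2605.29143.

\bibitem[CG17]{CG17}
I. Cheltsov and M. Grinenko, \textit{Birational rigidity is not an open property},
Bull. Korean Math. Soc. \textbf{54} (2017).

\bibitem[CKPZ26]{CKPZ26}
L. F. Cavenaghi, L. Katzarkov, D. Pomerleano and Z. Zhang,
\textit{An atomic approach to Shokurov's conic-bundle conjecture}, arXiv:2610.41174.

\bibitem[Co95]{Co95}
A. Corti, \textit{Factoring birational maps of threefolds after Sarkisov},
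J. Algebraic Geom. \textbf{4} (1995).

\bibitem[Co00]{Co00}
A. Corti, \textit{Singularities of linear systems and 3-fold birational geometry},
in Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.

\bibitem[CM04]{CM04}
A. Corti and M. Mella, \textit{Birational geometry of terminal quartic 3-folds, I},
Amer. J. Math. \textbf{126} (2004).

\bibitem[CPR00]{CPR00}
A. Corti, A. Pukhlikov and M. Reid, \textit{Fano 3-fold hypersurfaces},
in Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.

\bibitem[HKT]{HKT}
B. Hassett, A. Kresch and Yu. Tschinkel,
\textit{Stable rationality in smooth families of threefolds}, arXiv:1802.06107.

\bibitem[HPT18]{HPT18}
B. Hassett, A. Pirutka and Yu. Tschinkel,
\textit{Stable rationality of quadric surface bundles over surfaces},
Acta Math. \textbf{220} (2018).

\bibitem[Kwk02]{Kwk02}
M. Kawakita, \textit{Divisorial contractions in dimension three which contract divisors
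to compound $A_1$ points}, Compositio Math. \textbf{133} (2002).

\bibitem[Kwk03]{Kwk03}
M. Kawakita, \textit{General elephants of three-fold divisorial contractions},
J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[Kwk07]{Kwk07}
M. Kawakita, \textit{Inversion of adjunction on log canonicity},
Invent. Math. \textbf{167} (2007).

\bibitem[Kwm96]{Kwm96}
Y. Kawamata, \textit{Divisorial contractions to 3-dimensional terminal quotient
singularities}, in Higher-dimensional complex varieties, de Gruyter, 1996.

\bibitem[KMM92]{KMM92}
J. Koll\'ar, Y. Miyaoka and S. Mori, \textit{Rationally connected varieties},
J. Algebraic Geom. \textbf{1} (1992).

\bibitem[KM92]{KM92}
J. Koll\'ar and S. Mori, \textit{Classification of three-dimensional flips},
J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[Pa24]{Pa24}
E. Paemurru, \textit{Counting divisorial contractions with centre a $cA_n$-singularity},
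arXiv:2204.08045.

\bibitem[Pu00]{Pu00}
A. Pukhlikov, \textit{Essentials of the method of maximal singularities},
in Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.

\bibitem[RS06]{RS06}
G. V. Ravindra and V. Srinivas, \textit{The Grothendieck--Lefschetz theorem for normal
projective varieties}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[Ti12]{Ti12}
Z. Tian, \textit{Symplectic geometry of rationally connected threefolds},
Duke Math. J. \textbf{161} (2012).

\bibitem[Ya18]{Ya18}
Y. Yamamoto, \textit{Divisorial contractions to cDV points with discrepancy greater
than 1}, Kyoto J. Math. \textbf{58} (2018).

\bibitem[Zh19]{Zh19}
Z. Zhuang, \textit{Birational superrigidity is not a locally closed property},
arXiv:1901.00078.

\end{thebibliography}
\end{document}
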